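\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem \ref{main}}
\newtheorem*{theoremB}{Theorem \ref{list}}

\newcommand{\Rm}{R\text{-Mod}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Limit models as bounded products of injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mazari-Armida's theorem on the number of limit models in the abstract elementary class of modules with embeddings. The idea is to write all of these models down.

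\begin{theorem*}
Suppose that the class of left $R$-modules with embeddings is stable in $\lambda\geq\card(R)+\aleph_0$. Up to isomorphism, it has exactly one injective $\lambda$-limit model $U$. The other $\lambda$-limit models are the bounded products $U^{<\kappa}$, one for each regular cardinal $\kappa$ such that $R$ is not left $(<\kappa)$-noetherian.
\end{theorem*}

Hence there are exactly $n+1$ non-isomorphic $\lambda$-limit models if and only if $\aleph_n$ is the least infinite cardinal $\kappa$ for which $R$ is left $(<\kappa)$-noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Limit models, which go back to Kolman and Shelah \cite{kosh}, do in abstract elementary classes much of the work that saturated models do in first-order logic. A limit model is the union of a chain in which each successor is universal over its predecessor. Its isomorphism type depends only on its cardinality and on the cofinality of the chain, and a basic problem is to decide which cofinalities give the same model.

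This paper concerns a single class, that of all left modules over a ring $R$ with embeddings, and no model theory is needed beyond Section~\ref{aec}. For this class Mazari-Armida \cite[3.17]{ma} proved that the number of limit models measures how many generators the left ideals of $R$ require. Write $\theta=\card(R)+\aleph_0$.

\begin{theoremA}
For each $n<\omega$, the following conditions are equivalent.
\begin{enumerate}
\item $R$ is left $(<\aleph_n)$-noetherian and, if $n>0$, is not left $(<\aleph_{n-1})$-noetherian.
\item Whenever the class is stable in $\lambda\geq\theta^+$, it has exactly $n+1$ $\lambda$-limit models up to isomorphism.
\item The class has exactly $n+1$ $2^\theta$-limit models up to isomorphism.
\end{enumerate}
\end{theoremA}

The case $n=0$ had appeared in \cite[3.12]{m2}. Beard and Mazari-Armida \cite[\S 6]{bema} later derived the count for sufficiently large $\lambda$ from general theorems on independence relations.

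Our objective is to give a simpler proof, which we do by identifying the models. The \emph{bounded product} $U^{<\kappa}$ consists of the sequences in $U^\kappa$ that are eventually zero. Let $\gamma(R)$ be the least infinite cardinal $\kappa$ such that $R$ is left $(<\kappa)$-noetherian.

\begin{theoremB}[abridged]
Suppose that the class is stable in $\lambda\geq\theta$. There is an injective $\lambda$-limit model $U$, and the list consisting of $U$ and the modules $U^{<\kappa}$, for regular $\kappa<\gamma(R)$, contains every $\lambda$-limit model exactly once up to isomorphism.
\end{theoremB}

Theorem \ref{main} follows by counting the regular cardinals below $\gamma(R)$. One observation on direct sums (Lemma \ref{sum}) simplifies both halves of the original proof.

\begin{itemize}
\item \emph{Short limit models are not injective.} In \cite[3.4]{ma}, a chain of models and a coherent family of embeddings of ideals are built together by transfinite recursion, with pushouts maintaining a disjointness condition. Here Lemma \ref{sum} shows that the model is $U^{<\kappa}$, and the homomorphism that fails to extend is $a\mapsto ax$ for one vector $x\in U^\kappa$.
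\item \emph{Long limit models are isomorphic.} In \cite[3.13]{ma}, this rests on Bumby's Schr\"oder--Bernstein theorem for injective modules \cite{bumby}. Here Lemma \ref{sum} gives $M\cong M\oplus N\cong N$ directly.
\end{itemize}

We also need neither the analysis of strictly generated ideals \cite[2.2]{ma} nor the stability spectrum \cite[3.8]{m2}. Besides textbook algebra and set theory, we quote only the existence of limit models and their uniqueness for a fixed cofinality (Fact \ref{general}). These are general facts about abstract elementary classes, and \cite{ma} quotes them too.

Several ingredients come from earlier work. Distinguishing limit models by their degree of injectivity is the idea of \cite{ma}, and Lemma \ref{basic}(2) is \cite[3.2]{ma}. Lemma \ref{sum} extends the observation of Kucera and Mazari-Armida that $E\oplus U$ is universal over $E$, which they used to describe the limit model of countable cofinality as a direct sum; see \cite[4.8, 4.9]{kuma} and \cite[3.4, 3.11]{m2}. The map $a\mapsto ax$ is the one from the proof of the Bass--Papp theorem \cite[3.46]{lam}, and the injectivity of products with small support has been studied in \cite{dauns} and \cite[Lemma 1]{bergman}. The equality $\lambda^\kappa=\lambda$ in Lemma \ref{diag} is essentially due to Eklof \cite[Proposition 3]{ekl}; we obtain it from the same map. The pattern $M\cong M\oplus N\cong N$ is familiar from the Eilenberg swindle and Pe{\l}czy\'nski's decomposition method. To our knowledge, the description of the short limit models of uncountable cofinality and this use of direct sums for the long ones are new.

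Section 2 fixes the definitions and the quoted facts. In Section 3 we first determine the limit models and then count them.

\section{Basic results and notions}

\subsection{Module theory}

Throughout, $R$ is a nonzero ring with identity, modules and ideals are left ones, and $\theta=\card(R)+\aleph_0$. The letters $\kappa,\lambda,\mu$ denote infinite cardinals, and always $\lambda\geq\theta$. Regular cardinals are infinite. We write $\|M\|$ for the cardinality of $M$ and $M^{(\lambda)}$ for the direct sum of $\lambda$ copies of $M$.

\begin{defin}
An ideal is \emph{$(<\kappa)$-generated} if it has a generating set of size less than $\kappa$, and $R$ is \emph{left $(<\kappa)$-noetherian} if all of its ideals are $(<\kappa)$-generated. The least such $\kappa$ is denoted by $\gamma(R)$.

A module $M$ is \emph{$\kappa$-injective} if every homomorphism from a $(<\kappa)$-generated ideal to $M$ extends to $R$, that is, has the form $a\mapsto am$ for some $m\in M$.
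\end{defin}

\begin{fact}[{see \cite[\S 3]{lam}}]\label{inj}\
\begin{enumerate}
\item (Baer's criterion) Every $\gamma(R)$-injective module is injective.
\item Products of injective modules are injective, and every module has an injective extension.
\item If $D$ is a divisible abelian group, then $\Hom_{\mathbb Z}(R,D)$ is an injective module under the action $(r\varphi)(s)=\varphi(sr)$.
\end{enumerate}
\end{fact}

\begin{defin}
Let $V$ be a module. For an ordinal $\alpha<\kappa$, we identify the product $V^\alpha$ with the submodule of $V^\kappa$ formed by the sequences $x$ with $x_\beta=0$ for all $\beta\geq\alpha$. Thus $V^{\alpha+1}=V^\alpha\oplus V$. The \emph{bounded product} is
\[
V^{<\kappa}=\bigcup_{\alpha<\kappa}V^\alpha .
\]
\end{defin}

A module is \emph{$\lambda$-universal} if it has cardinality $\lambda$ and every module of cardinality at most $\lambda$ embeds in it. The following standard construction is needed only to know that limit models of cardinality $2^\theta$, and of arbitrarily large cardinality, exist.

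\begin{prop}\label{exists}
If $\lambda^\theta=\lambda$, then there is an injective $\lambda$-universal module.
\end{prop}

\begin{proof}
Let $D=(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(\lambda)}$ and $U=\Hom_{\mathbb Z}(R,D)$. Then $U$ is injective and $\|U\|\leq\lambda^\theta=\lambda$. Let $\|A\|\leq\lambda$. The divisible hull of the additive group of $A$ is a direct sum of at most $\lambda$ copies of $\mathbb Q$ and Pr\"ufer groups, so there is a group embedding $j:A\to D$. Then $m\mapsto(s\mapsto j(sm))$ is a module embedding of $A$ in $U$. Taking $A=R^{(\lambda)}$ shows that $\|U\|=\lambda$.
\end{proof}

\subsection{Abstract elementary classes of modules}\label{aec}

We write $\Rm$ for the abstract elementary class of modules with embeddings. The definitions below are those of \cite{ma}, except that we allow the base of a universal extension to be smaller than $\lambda$.

\begin{defin}
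Let $A\subseteq B$ be modules with $\|B\|=\lambda$. We say that $B$ is \emph{universal over} $A$ if every module $Y\supseteq A$ with $\|Y\|\leq\lambda$ embeds in $B$ over $A$, that is, by an embedding that fixes $A$ pointwise.
\end{defin}

In particular, a $\lambda$-universal module is universal over $0$.

\begin{defin}
Let $\delta<\lambda^+$ be a limit ordinal. A \emph{$(\lambda,\delta)$-limit model} is the union of an increasing chain $(M_i)_{i<\delta}$ of modules of cardinality $\lambda$ such that $M_{i+1}$ is universal over $M_i$ for all $i<\delta$, and $M_i=\bigcup_{j<i}M_j$ for all limit ordinals $i<\delta$.

A \emph{$\lambda$-limit model} is a $(\lambda,\delta)$-limit model for some $\delta$. The class $\Rm$ is \emph{stable in $\lambda$} if a $\lambda$-limit model exists.
\end{defin}

This notion of stability agrees with the usual one in terms of Galois types \cite[\S 2.2]{m2}. The next fact holds in every abstract elementary class with amalgamation, joint embedding and no maximal models.

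\begin{fact}\label{general}
Let $\delta,\delta'<\lambda^+$ be limit ordinals.
\begin{enumerate}
\item If $\Rm$ is stable in $\lambda$, then a $(\lambda,\delta)$-limit model exists \cite[2.9]{gv}.
\item If $\cf(\delta)=\cf(\delta')$, then every $(\lambda,\delta)$-limit model is isomorphic to every $(\lambda,\delta')$-limit model \cite[1.3.6]{shvi}.
\end{enumerate}
\end{fact}

We may therefore speak of \emph{the} $(\lambda,\kappa)$-limit model, and it suffices to consider regular $\kappa\leq\lambda$.

\section{Main results}

\subsection{Algebraic results}

We start with three immediate consequences of the definition.

\begin{lemma}\label{basic}
Suppose that $M$ is a $(\lambda,\delta)$-limit model. Then:
\begin{enumerate}
\item $M$ is $\lambda$-universal;
\item $M$ is $\cf(\delta)$-injective;
\item if $I$ is an ideal and $\|A\|\leq\lambda$, there are at most $\lambda$ homomorphisms $I\to A$.
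\end{enumerate}
\end{lemma}

\begin{proof}
Let $(M_i)_{i<\delta}$ be a chain as in the definition. If $\|A\|\leq\lambda$, then $M_0\oplus A$, and hence $A$, embeds in $M_1$. This proves (1).

Next, every homomorphism $f:I\to M_i$ from an ideal has the form $a\mapsto am$ with $m\in M$. Indeed, it has the form $a\mapsto ae$ for some $e$ in an injective extension of $M_i$, and we let $m$ be the image of $e$ under an embedding of $M_i+Re$ in $M_{i+1}$ over $M_i$. This gives (2), since a homomorphism from a $(<\cf(\delta))$-generated ideal to $M$ has its image in some $M_i$. It also gives (3), since $A$ embeds in $M_1$ and $\|M\|=\lambda$.
\end{proof}

The next lemma is the source of all our isomorphisms.

\begin{lemma}\label{sum}
Let $\|B\|=\lambda$ and let $B$ be universal over $A$. If $E$ is injective, $\|E\|\leq\lambda$ and $C$ is a submodule of $E$, then $E\oplus B$ is universal over $C\oplus A$.
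\end{lemma}

\begin{proof}
Let $Y\supseteq C\oplus A$ with $\|Y\|\leq\lambda$. As $E$ is injective, the projection $C\oplus A\to C$ extends to some $f:Y\to E$. As $Y/C$ embeds in $B$ over $A$, the projection $C\oplus A\to A$ extends to some $g:Y\to B$ with kernel $C$. Then $(f,g):Y\to E\oplus B$ fixes $C\oplus A$, and its kernel is $\ker f\cap C=0$.
\end{proof}

\begin{cor}\label{two}\
\begin{enumerate}
\item Any two injective $\lambda$-limit models are isomorphic.
\item If $U$ is injective and $\lambda$-universal, $\kappa\leq\lambda$ and $\|U^{<\kappa}\|=\lambda$, then $U^{<\kappa}$ is a $(\lambda,\kappa)$-limit model.
\item If $\lambda^\theta=\lambda$, then $\Rm$ is stable in $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $M$ and $N$ be injective $\lambda$-limit models, and let $(M_i)_{i<\delta}$ be a chain for $M$. By Lemma \ref{sum} with $C=E=N$, the chain $(N\oplus M_i)_{i<\delta}$ makes $N\oplus M$ a $(\lambda,\delta)$-limit model. So $N\oplus M\cong M$ by Fact \ref{general}(2). Symmetrically, $N\oplus M\cong N$.

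(2) The modules $W_\alpha=\bigcup_{\beta<\alpha}U^{\beta+1}$, for $0<\alpha<\kappa$, have cardinality $\lambda$ and form a continuous chain with union $U^{<\kappa}$. Each $W_\alpha$ lies in the injective module $U^\alpha$. So $W_{\alpha+1}=U^\alpha\oplus U$ is universal over $W_\alpha$, by Lemma \ref{sum} with $A=0$.

(3) Apply (2) with $\kappa=\aleph_0$ to the module of Proposition \ref{exists}.
\end{proof}

We now bring in the ideals of $R$. One family of maps shows both that the bounded product is not injective and that it has the cardinality required in Corollary \ref{two}(2).

\begin{lemma}\label{diag}
Suppose that $\Rm$ is stable in $\lambda$, that $V$ is $\lambda$-universal and that $\kappa<\gamma(R)$. Then:
\begin{enumerate}
\item $V^{<\kappa}$ is not $\kappa^+$-injective;
\item $\|V^{<\kappa}\|=\lambda$ and $\lambda^\kappa=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an ideal that is not $(<\kappa)$-generated, choose elements $a_\alpha$ for $\alpha<\kappa$ with
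\[
a_\alpha\notin I_\alpha:=\sum_{\beta<\alpha}Ra_\beta .
\]
They are distinct, so $\kappa\leq\lambda$, and they generate the ideal $I=\bigcup_{\alpha<\kappa}I_\alpha$. Let $X_\alpha$ be the set of the $\lambda$ standard generators of a copy of $(R/I_\alpha)^{(\lambda)}$ in $V$. Then $I_\alpha$ annihilates $X_\alpha$, while the elements $a_\alpha v$ for $v\in X_\alpha$ are nonzero and pairwise distinct.

Let $x\in\prod_{\alpha<\kappa}X_\alpha\subseteq V^\kappa$. If $a\in I_\alpha$, then $ax_\beta=0$ for all $\beta\geq\alpha$. Hence we have a homomorphism
\[
f_x:I\to V^{<\kappa},\qquad f_x(a)=ax .
\]
The $\alpha$-th coordinate of $f_x(a_\alpha)$ is $a_\alpha x_\alpha$, which is nonzero and determines $x_\alpha$.

(1) The image of any homomorphism $R\to V^{<\kappa}$ is cyclic, so it lies in some $V^\alpha$. Since $f_x(a_\alpha)\notin V^\alpha$ for every $\alpha$, the map $f_x$ does not extend to $R$.

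(2) By induction on $\kappa$, we may assume that $\lambda^\mu=\lambda$ for all infinite $\mu<\kappa$. Then $\|V^{<\kappa}\|=\kappa\cdot\lambda=\lambda$. The $\lambda^\kappa$ maps $f_x$ are pairwise distinct, so $\lambda^\kappa=\lambda$ by Lemma \ref{basic}(3).
\end{proof}

We can now list the limit models.

\begin{theorem}\label{list}
Suppose that $\Rm$ is stable in $\lambda$. Then $\gamma(R)\leq\lambda$, and up to isomorphism there is exactly one injective $\lambda$-limit model $U$. For regular $\kappa\leq\lambda$:
\begin{enumerate}
\item if $\kappa\geq\gamma(R)$, the $(\lambda,\kappa)$-limit model is $U$;
\item if $\kappa<\gamma(R)$, the $(\lambda,\kappa)$-limit model is $U^{<\kappa}$, and it is not $\kappa^+$-injective.
\end{enumerate}
The list consisting of $U$ and the modules $U^{<\kappa}$, for regular $\kappa<\gamma(R)$, contains every $\lambda$-limit model exactly once up to isomorphism.
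\end{theorem}

\begin{proof}
Every $\lambda$-limit model is $\lambda$-universal, so Lemma \ref{diag} applies. Since $\lambda^{\cf(\lambda)}>\lambda$ by K\"onig's theorem, it gives $\gamma(R)\leq\cf(\lambda)$. Thus there is a regular $\kappa$ with $\gamma(R)\leq\kappa\leq\lambda$. For every such $\kappa$, the $(\lambda,\kappa)$-limit model is injective by Lemma \ref{basic}(2) and Baer's criterion. With Corollary \ref{two}(1), this gives the existence and uniqueness of $U$, and (1). Part (2) follows from Lemma \ref{diag} with $V=U$ and Corollary \ref{two}(2).

By Fact \ref{general}(2), the list is complete. It has no repetitions: for regular $\kappa<\gamma(R)$, the module $U^{<\kappa}$ is not $\kappa^+$-injective, whereas $U$ is, and by Lemma \ref{basic}(2) so is $U^{<\mu}$ for every regular $\mu$ with $\kappa<\mu<\gamma(R)$.
\end{proof}

\begin{remark}
Theorem \ref{list} also contains the characterization in \cite[3.5]{ma}. For regular $\kappa$, it shows that $R$ is left $(<\kappa)$-noetherian if and only if the $(\lambda,\kappa)$-limit model is $\kappa^+$-injective for one, equivalently for every, $\lambda\geq\kappa$ in which $\Rm$ is stable. Such a $\lambda$ exists by Corollary \ref{two}(3), for instance $2^{\theta+\kappa}$.
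\end{remark}

\subsection{The number of limit models}

It remains to find the length of the list.

\begin{cor}\label{count}
If $\gamma(R)=\aleph_\delta$ and $\Rm$ is stable in $\lambda$, then there are exactly $|\delta|+1$ $\lambda$-limit models up to isomorphism, where $+$ is cardinal addition.
\end{cor}

\begin{proof}
By Theorem \ref{list}, we must see that there are $|\delta|$ regular cardinals below $\aleph_\delta$. For finite $\delta$, they are the $\aleph_k$ with $k<\delta$. For infinite $\delta$, there are at most $|\delta|$ of them, and they include the $|\delta|$ cardinals $\aleph_{\beta+1}$ with $\beta+1<\delta$.
\end{proof}

\begin{theorem}\label{main}
For each $n<\omega$, the following conditions are equivalent.
\begin{enumerate}
\item $R$ is left $(<\aleph_n)$-noetherian and, if $n>0$, is not left $(<\aleph_{n-1})$-noetherian.
\item Whenever $\Rm$ is stable in $\lambda\geq\theta^+$, it has exactly $n+1$ $\lambda$-limit models up to isomorphism.
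\item $\Rm$ has exactly $n+1$ $2^\theta$-limit models up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\gamma(R)=\aleph_\delta$, so that (1) says $\delta=n$. Then (1) implies (2) by Corollary \ref{count}. The class is stable in $2^\theta\geq\theta^+$ by Corollary \ref{two}(3), so (2) implies (3). Finally, (3) and Corollary \ref{count} give $|\delta|+1=n+1$, that is, $\delta=n$.
\end{proof}

\begin{remark}
Corollary \ref{count} also applies when the class is stable in $\lambda=\theta$, so the bound $\theta^+$ in (2) can be lowered to $\theta$. Taking $\delta=\kappa+1$ for an infinite cardinal $\kappa$ recovers \cite[3.19]{ma}: if $\gamma(R)=\aleph_{\kappa+1}$, there are exactly $\kappa$ limit models in each stability cardinal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bema} J. Beard and M. Mazari-Armida, \emph{On the spectrum of limit models}, Ann. Pure Appl. Logic \textbf{176} (2025), no. 10, 103647.

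\bibitem{bergman} G. M. Bergman, \emph{Every module is an inverse limit of injective modules}, arXiv:1104.3173.

\bibitem{bumby} R. T. Bumby, \emph{Modules which are isomorphic to submodules of each other}, Arch. Math. \textbf{16} (1965), 184--185.

\bibitem{dauns} J. Dauns, \emph{Subdirect products of injectives}, Comm. Algebra \textbf{17} (1989), 179--196.

\bibitem{ekl} P. C. Eklof, \emph{Homogeneous universal modules}, Math. Scand. \textbf{29} (1971), 187--196.

\bibitem{gv} R. Grossberg and M. VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. \textbf{6} (2006), 25--49.

\bibitem{kosh} O. Kolman and S. Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, when $\kappa$ is a measurable cardinal. Part 1}, Fund. Math. \textbf{151} (1996), 209--240.

\bibitem{kuma} T. G. Kucera and M. Mazari-Armida, \emph{On universal modules with pure embeddings}, Math. Log. Q. \textbf{66} (2020), 395--408.

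\bibitem{lam} T. Y. Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{m2} M. Mazari-Armida, \emph{Superstability, noetherian rings and pure-semisimple rings}, Ann. Pure Appl. Logic \textbf{172} (2021), no. 3, 102917.

\bibitem{ma} M. Mazari-Armida, \emph{On limit models and parametrized noetherian rings}, arXiv:2405.20214.

\bibitem{shvi} S. Shelah and A. Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic \textbf{97} (1999), 1--25.

\end{thebibliography}

\end{document}
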